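\documentclass[12pt,leqno]{amsart}

\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\To}{\longrightarrow}

\begin{document}

\title[The analytic multiple gap dichotomy]{A short proof of the analytic multiple gap dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avil\'es and Todorcevic proved that an analytic $n$-gap in $\mathcal{P}(\omega)/fin$ either is weakly countably separated or contains a copy of a canonical gap on the $n$-ary tree. We deduce this from one observation about countable unions and Cantor's intersection theorem. No pruned tree, derivative or game is needed.
\end{abstract}

\maketitle

\section{Introduction}

The study of gaps in $\mathcal{P}(\omega)/fin$ goes back to Hausdorff, whose example was built by transfinite induction. Todorcevic \cite{Tod} showed that definable gaps behave quite differently: two orthogonal analytic ideals either are countably separated or contain a perfect Luzin gap. Avil\'es and Todorcevic \cite{multiple} introduced gaps made of $n$ ideals and extended this dichotomy to them. Their result \cite[Theorem 7]{multiple} underlies the classification of analytic strong $n$-gaps in \cite{strong} (see also the survey \cite{survey}). The aim of this note is to give it a simpler proof.

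The original argument parametrizes the gap by the Baire space, prunes from the Baire tree the nodes above which countable separation holds, and establishes three claims about the remaining tree before building the copy. It is in the spirit of the open graph dichotomy for analytic sets (see \cite{Feng}). The same authors later treated projective families by a game, under projective determinacy \cite[Theorem 2.7.1]{basis}. To obtain the ZFC theorem along that route, one would unfold the game, invoke closed determinacy, and translate the strategies of both players. They have also obtained dichotomies for infinite sequences of families \cite{infinite}; we have not been able to compare our proof with the one given there.

We keep from \cite{multiple} the parametrization, the use of the $\sigma$-ideal of sets of parameters on which countable separation holds, and the plan of a recursion along the $n$-ary tree. Discarding countably many small sets, and shrinking a set while keeping it large, are classical devices from the proofs of the perfect set theorem and of Lusin's separation theorem (see \cite{Kechris}). What we change is the candidate for separating the ideals: we take the union of the members of each ideal \emph{modulo the $\sigma$-ideal}. If this candidate fails, its failure is exactly the next step of the recursion. The pruned tree and the three claims are thereby replaced by a single short claim that involves no topology.

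\section{Notation}

We fix a positive integer $n=\{0,\ldots,n-1\}$. We write $a\subset^\ast b$ when $a\setminus b$ is finite. An ideal of $\mathcal{P}(\omega)/fin$ is regarded as an ideal of subsets of $\omega$ containing the finite sets, and likewise for other countable sets. It is analytic if it is a continuous image of the Baire space $\omega^\omega$, where $\mathcal{P}(\omega)$ carries the topology of $2^\omega$.

The $n$-ary tree is $T=n^{<\omega}$. The length of $t\in T$ is $|t|$, and $t^\frown i$ is $t$ followed by $i$. For $x\in n^\omega$, we write $x|m=(x_0,\ldots,x_{m-1})$.

\section{Basic notions and preliminaries}

Let us call a tuple $c=(c_i)_{i\in n}$ of subsets of $\omega$ a \emph{separator} if $\bigcap_{i\in n}c_i$ is finite. We say that $c$ \emph{covers} a tuple $(a_i)_{i\in n}$ if $a_i\subset c_i$ for all $i$, and that it \emph{almost covers} it if $a_i\subset^\ast c_i$ for all $i$. In these terms, the notions of \cite{multiple} read as follows.

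\begin{defn}
Ideals $\{I_i : i\in n\}$ form a \emph{multiple gap} if members of different ideals always have finite intersection, and no single separator almost covers all tuples of $\prod_{i\in n}I_i$.
\end{defn}

\begin{defn}
Ideals $\{I_i : i\in n\}$ are \emph{weakly countably separated} if there is a countable family of separators such that each tuple of $\prod_{i\in n}I_i$ is almost covered by one of them.
\end{defn}

The only theorem used in Section~\ref{main} is Cantor's: in a complete metric space, a decreasing sequence of nonempty closed sets whose diameters tend to $0$ has exactly one common point.

\section{Ideals that are not weakly countably separated}\label{main}

\subsection{The example on the $n$-ary tree}

For $x\in n^\omega$ and $i\in n$, put
$$a_x^i=\{x|m : x_m=i\}\subset T,$$
and let $\mathcal{J}_i$ be the ideal generated by the finite subsets of $T$ and the sets $a_x^i$, $x\in n^\omega$. These ideals are not weakly countably separated, as is shown in \cite[Theorem 6]{multiple} by a category argument. We include a diagonal proof. It is needed only to see that the two alternatives of the dichotomy exclude each other.

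\begin{prop}\label{exclusive}
Let $\{I_i : i\in n\}$ be ideals. If $u:T\To\omega$ is one-to-one and $u(b)\in I_i$ for all $i\in n$ and $b\in\mathcal{J}_i$, then the ideals $I_i$ are not weakly countably separated.
\end{prop}

\begin{proof}
Given countably many separators, list them as $c^0,c^1,\ldots$, each one infinitely often. Finite changes do not affect almost covering, so we may assume that $\bigcap_i c_i^m=\emptyset$ for all $m$. Define $x\in n^\omega$ recursively, letting $x_m$ be some $i$ with $u(x|m)\notin c_i^m$. For each $c$ in the list, there is an $i$ such that $c^m=c$ and $x_m=i$ for infinitely many $m$, and then $u(a_x^i)\setminus c_i$ is infinite. So no listed separator almost covers the tuple $(u(a_x^i))_{i\in n}\in\prod_i I_i$.
\end{proof}

\subsection{The dichotomy}

The following is \cite[Theorem 7]{multiple}. It is stated there for multiple gaps, a hypothesis that we shall not need (compare \cite[Section 2]{survey}).

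\begin{thm}[Avil\'es--Todorcevic]\label{dichotomy}
For analytic ideals $\{I_i : i\in n\}$, exactly one of the following holds:
\begin{enumerate}
\item they are weakly countably separated;
\item there is a one-to-one map $u:T\To\omega$ such that $u(b)\in I_i$ for all $i\in n$ and $b\in\mathcal{J}_i$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{exclusive}, it suffices to assume that (1) fails and prove (2). Take a separable complete metric space $X$, say $(\omega^\omega)^n$, and a continuous surjection $f=(f_i)_{i\in n}:X\To\prod_{i\in n}I_i$. Call $A\subset X$ \emph{small} if countably many separators suffice to cover each of the tuples $f(y)$, $y\in A$, and \emph{large} otherwise. Countable unions of small sets are small, and $X$ is large because (1) fails. For $A\subset X$, $k\in\omega$ and $i\in n$, put
$$A(k,i)=\{y\in A : k\in f_i(y)\}.$$

\emph{Claim.} If $A$ is large, then there are infinitely many $k$ such that $A(k,i)$ is large for every $i\in n$.

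\emph{Proof of the claim.} Let
$$c_i=\{k\in\omega : A(k,i)\text{ is large}\}.$$
Remove from $A$ the countably many small sets $A(k,i)$ with $i\in n$ and $k\notin c_i$. What remains is large, and each of its points $y$ satisfies $f_i(y)\subset c_i$ for all $i$. Hence $(c_i)_{i\in n}$ is not a separator, that is, $\bigcap_i c_i$ is infinite. This proves the claim.

\medskip

We go through $T$ level by level, one node at a time, choosing integers $u(t)$ and large closed sets $A_t$. Start with $A_\emptyset=X$. Given $A_t$, use the claim to choose an integer $u(t)$, different from those chosen before, such that all the sets $A_t(u(t),i)$ are large. These sets are closed, since $f$ is continuous. Each of them is a countable union of closed sets of diameter at most $2^{-|t|}$, so it contains a large one, which we call $A_{t^\frown i}$.

Let $x\in n^\omega$. By Cantor's theorem, the sets $A_{x|m}$ have a common point $y$. If $x_m=i$, then $y\in A_{x|(m+1)}\subset A_{x|m}(u(x|m),i)$, so $u(x|m)\in f_i(y)$. Thus
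$$u(a_x^i)\subset f_i(y)\in I_i .$$
Since the sets $a_x^i$ and the finite sets generate $\mathcal{J}_i$, the map $u$ satisfies (2).
\end{proof}

\subsection{Comparison with the original proof}

In \cite{multiple}, a set $A$ of parameters is tested against the plain unions $\bigcup_{y\in A}f_i(y)$. An integer $k$ lying in all of them provides only a point of each $A(k,i)$, while the recursion needs a large set. This is why one first prunes the tree, then checks that all the remaining cones are still large (Claim 1 there), and finally uses continuity to enlarge each point to a cone (Claim 3). For our sets $c_i$, the statement $k\in c_i$ already says that $A(k,i)$ is large.

The injectivity of $u$ is secured in \cite{multiple} by restricting to pairwise disjoint tuples and partitioning them according to their traces on a finite set (Claim 2). Here separators are allowed a finite intersection, so the claim yields infinitely many $k$ at once.

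\section{Beyond analytic ideals}

The proof uses very little about $X$ and $f$. We record what it gives in general. In the next statement $n$ may also be $\omega$, with the same definitions of separator, covering and $a_x^i$.

\begin{thm}\label{general}
Let $1\leq n\leq\omega$, let $\kappa$ be an infinite cardinal, and let $X$ be a complete metric space of density at most $\kappa$. Let $f_i:X\To\mathcal{P}(\omega)$, $i\in n$, be maps such that all the sets $\{y : k\in f_i(y)\}$ are closed. Then at least one of the following holds:
\begin{enumerate}
\item there is a family of at most $\kappa$ separators such that each tuple $(f_i(y))_{i\in n}$, $y\in X$, is covered by one of them;
\item there are a one-to-one $u:n^{<\omega}\To\omega$ and a continuous $g:n^\omega\To X$ such that $u(a_x^i)\subset f_i(g(x))$ for all $x$ and $i$.
\end{enumerate}
\end{thm}

\begin{proof}
Repeat the proof of Theorem~\ref{dichotomy}, allowing $\kappa$ separators in the definition of a small set. Unions of $\kappa$ small sets are small, and every closed subset of $X$ is a union of at most $\kappa$ closed sets of diameter at most $2^{-m}$. Run the recursion along an enumeration of $n^{<\omega}$ in type $\omega$ in which each node comes after its proper initial segments. Let $g(x)$ be the common point of the sets $A_{x|m}$. The map $g$ is continuous because $A_{x|(m+1)}$ has diameter at most $2^{-m}$.
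\end{proof}

\begin{cor}
Let $n$ be finite and let $\{I_i : i\in n\}$ be $\mathbf{\Sigma}^1_2$ ideals. Then either $\aleph_1$ separators suffice to cover each tuple of $\prod_{i\in n}I_i$, or alternative (2) of Theorem~\ref{dichotomy} holds.
\end{cor}

\begin{proof}
By Shoenfield's theorem (see \cite{Moschovakis}), each $I_i$ is the projection of a closed set $X_i\subset\mathcal{P}(\omega)\times\omega_1^\omega$, where $\omega_1$ is discrete. Apply Theorem~\ref{general} with $\kappa=\aleph_1$, $X=\prod_i X_i$ and $f_i$ the projection onto $I_i$.
\end{proof}

\end{document}
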